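\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}

\newcommand{\qed}{\quad\rule{1.9mm}{3mm}\medskip}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\young}{young}
\DeclareMathOperator{\eld}{eld}
\DeclareMathOperator{\imp}{imp}
\DeclareMathOperator{\pro}{pro}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\begin{center}
{\Large\bf A Symmetry of Improper Edges\\[3pt] and the Ramanujan Polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract.}
Chen and Guo explained the Shor recursion for the Ramanujan polynomials by a bijection which turns a tree whose smallest node has a child into a tree whose largest node has a child, and creates one improper edge. We show that this is one instance of a symmetry among all the nodes. Require each node $v$ to have at least $c_v$ children, and disregard the $c_v$ subtrees of $v$ with the largest minima when counting improper edges. Then the distribution of this count is invariant under all permutations of the numbers $c_v$. The proof uses one local involution and applies to plane trees as well. We determine the distribution explicitly, give a bijective proof of Chapoton's duality formula, and prove the conjecture of Chen and Guo on the lower critical node.
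\end{quote}

\section{Introduction}

In the normalization of Shor \cite{Shor}, the Ramanujan polynomials are given by $Q_{1,0}(x)=1$ and
\begin{equation}
Q_{n,k}(x)=(x+n-1)Q_{n-1,k}(x)+(n+k-2)Q_{n-1,k-1}(x),
\end{equation}
where $Q_{n,k}(x)=0$ unless $0\le k<n$. Their meaning for trees was found by Shor, by Dumont and Ramamonjisoa \cite{DR}, and by Zeng \cite{Zeng}. An edge from a node $v$ to a child $u$ is {\em improper} if the subtree rooted at $u$ contains a node smaller than $v$. Let $\cT_{n+1,k}$ be the set of trees on $[n+1]=\{1,\ldots,n+1\}$ with root $1$ and $k$ improper edges, and let $\deg(v)$ be the number of children of $v$. Then $Q_{n,k}(x)$ is the sum of $x^{\deg(1)-1}$ over $\cT_{n+1,k}$.

A second recursion, due to Berndt, Evans and Wilson \cite{BEW} and to Shor, can be put in the form
\begin{equation}
Q_{n,k}(x)-Q_{n,k}(x-1)=(n+k-1)Q_{n-1,k}(x). \label{shor}
\end{equation}
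Shor asked for a combinatorial proof. Chen and Guo \cite[Theorem 3.8]{CG} supplied one by constructing a bijection
\begin{equation}
\cT_{n+1,k}[\deg(2)>0,\deg(1)=r]\longleftrightarrow
\cT_{n+1,k+1}[\deg(n+1)>0,\deg(1)=r], \label{cg}
\end{equation}
where the brackets impose conditions on the trees. They asked for a more intrinsic construction, and they conjectured a recurrence for a statistic occurring in their proof, the lower critical node. Guo \cite{Guo} later found a simpler bijection. Grammatical proofs were given by Chen and Yang \cite{CY} and by Chen, Fu and Wang \cite{CFW}, who remark that the correspondence is still not well understood combinatorially.

In another direction, Chapoton introduced the polynomials
\begin{equation}
Q_1=1,\qquad Q_{n+1}(x,y,z,t)=\bigl[x+nz+(y+t)(n+y\partial_y)\bigr]Q_n(x,y,z,t). \label{chap}
\end{equation}
Guo and Zeng \cite{GZ} interpreted them by plane trees, and proved Chapoton's conjectured duality formula
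\begin{equation}
Q_n(x,y,z,t)=Q_n(x+nz+nt,y,-t,-z). \label{dual}
\end{equation}

The bijection (\ref{cg}) concerns two particular nodes, the degree bound $1$, and unordered trees. Our aim is to remove all three restrictions. Theorem \ref{main} imposes arbitrary degree bounds on all the nodes of a plane tree, and shows that these bounds may be permuted at will. The bijection is a product of involutions acting on consecutive labels, in the manner of the Bender--Knuth involutions on tableaux \cite{BK}. Proposition \ref{opt} shows that, for a single node of an unordered tree, there are no further identities of this kind. We then obtain a closed formula and a Pr\"ufer-type code (Section 4), a bijective proof of (\ref{dual}) (Section 5), and a proof of the Chen--Guo conjecture (Section 6). We know of no earlier bijective proof of (\ref{dual}) and no earlier proof of the conjecture.

Our statistic was suggested by the connection between improper edges and Greg trees, found by Josuat-Verg\`es \cite{JV} and made bijective by Randazzo \cite{Ran}. For unordered trees, the equality of cardinalities in Theorem \ref{main} can also be deduced from Randazzo's correspondence. That argument expands $\sum_T y^{\imp(T)}$ in powers of $y-1$, so it does not give a bijection for fixed $k$. We do not use it.

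\section{The Guo--Zeng Interpretation and Degree Thresholds}

Our terminology is that of \cite{CG,GZ}. For a node $v$ of a rooted tree $T$, let $T_v$ be the subtree rooted at $v$ and let $\beta(v)$ be its smallest label. The {\em subtrees of $v$} are those rooted at its children. In a {\em plane tree} the children of each node are linearly ordered. A child $u$ is {\em elder} if it has a sibling $u'$ on its right with $\beta(u')<\beta(u)$, and {\em younger} otherwise. An edge from $v$ to a child $u$ is {\em improper} if $u$ is younger and $\beta(u)<v$. We write $\young(v)$ for the number of younger children of $v$, $\imp(v)$ for the number of improper edges from $v$ to its children, $\imp(T)=\sum_v\imp(v)$, and $\eld(T)$ for the number of elder nodes.

Let $\cP_n$ be the set of plane trees on $[n]$, and let $\cO_n$ consist of those with root $1$. An unordered tree has exactly one plane structure without elder nodes, and the two notions of improper edge then agree. We thus regard the set $\cR_n$ of unordered rooted trees on $[n]$ as a subset of $\cP_n$, and the set $\cT_n$ of those with root $1$ as a subset of $\cO_n$. A second subscript $k$ restricts each set to the trees with $k$ improper edges.

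\begin{thm}[Guo and Zeng {\cite[Theorem 2.2]{GZ}}]\label{gz}
The coefficient of $y^k$ in $Q_n(x,y,1,t)$ equals
\[
\sum_{T\in\cO_{n+1,k}}x^{\young(1)-1}t^{\eld(T)}.
\]
\end{thm}

Cut the sequence of subtrees of $v$ after each younger child, and call the pieces the {\em blocks} at $v$. There are $\young(v)$ of them. The smallest label of a block lies in its last subtree, and the minima of the blocks increase from left to right. Conversely, any arrangement of the subtrees of $v$ in disjoint cycles can be written in this {\em standard form} in exactly one way. A plane tree is therefore the same as a rooted tree in which the subtrees of each node are arranged in cycles. This is the half-mobile model of \cite{GZ}. In an unordered tree every block is a single subtree.

A block at $v$ is {\em improper} if its minimum is smaller than $v$, and {\em proper} otherwise. The improper blocks come first, and there are $\imp(v)$ of them.

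Let $\bc=(c_1,\ldots,c_n)$ be a vector of nonnegative integers, called {\em thresholds}. For $T\in\cP_n$, the pair $(T,\bc)$ is {\em admissible} if $\young(v)\ge c_v$ for all $v$. In that case the last $c_v$ blocks at $v$ are {\em reserved} and the others are {\em free}. The number of free improper blocks at $v$ is
\begin{equation}
\imp_\bc(v)=\min\{\imp(v),\ \young(v)-c_v\}. \label{impc}
\end{equation}
Let $\cP_{n,k}(\bc)$ be the set of $T\in\cP_n$ such that $(T,\bc)$ is admissible and $\sum_v\imp_\bc(v)=k$. Define $\cO_{n,k}(\bc)$ and $\cR_{n,k}(\bc)$ likewise. Our main result is the following.

\begin{thm}\label{main}
For every rearrangement $\bc'$ of $\bc$ and every $k$, there is an explicit bijection
\[
\cP_{n,k}(\bc)\longleftrightarrow\cP_{n,k}(\bc')
\]
which preserves the number of elder nodes and the multiset of the numbers $(\ref{impc})$. In particular, it maps $\cR_{n,k}(\bc)$ onto $\cR_{n,k}(\bc')$. If $c_1=c_1'$, it can be chosen to preserve also $\deg(1)$, $\young(1)$, and the property that $1$ is the root.
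\end{thm}

In a tree of $\cO_{n+1}$, all the blocks at $2$ are proper and all the blocks at $n+1$ are improper. Moving a single threshold $d$ from $2$ to $n+1$, we get the following statement, whose case $d=1$, $h=0$ is (\ref{cg}).

\begin{cor}
For all $d,h\ge0$ and $r\ge1$, there is a bijection
\begin{multline*}
\cO_{n+1,k}[\young(2)\ge d,\ \young(1)=r,\ \eld=h]\\
\longleftrightarrow
\cO_{n+1,k+d}[\young(n+1)\ge d,\ \young(1)=r,\ \eld=h].
\end{multline*}
\end{cor}

\section{The Bijections}

Let $(T,\bc)$ be an admissible pair on $[n]$, and let $1\le i<n$. The pair is {\em linked} at $i$ if one of the nodes $i,i+1$, say $u$, has a free block $B$ whose minimum is the other one, say $w$. Since $w$ is then a descendant of $u$, the triple $u,w,B$ is unique. We define $\sigma_i(T,\bc)=(T',\bc')$, where $\bc'$ is $\bc$ with $c_i$ and $c_{i+1}$ interchanged, and $T'$ is obtained as follows.

\medskip
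{\em Case 1. The pair is linked at $i$.} Let $X$ be the sequence of blocks at $u$ to the right of $B$, and let $Y$ be the sequence of all the blocks at $w$. Exchange $X$ and $Y$, and keep the labels.

\medskip
{\em Case 2. The pair is not linked at $i$.} Interchange the labels $i$ and $i+1$, keep the cycles, and rewrite the blocks in standard form.

\begin{lem}\label{inv}
The map $\sigma_i$ is an involution on admissible pairs. It preserves the number of elder nodes and the multiset of the numbers $(\ref{impc})$. For $i\ge2$ it also preserves $\deg(1)$, $\young(1)$, and the property that $1$ is the root.
\end{lem}

{\em Proof.} In Case 1, every label in $X$ or $Y$ is greater than $w$ and different from $u$, so it is greater than $i+1$. The exchange therefore changes no value of $\beta$, the tree $T'$ is already in standard form, and the blocks of $X$ and $Y$ are proper both before and after.

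Since $B$ is free, $X$ has at least $c_u$ blocks. By admissibility, $Y$ has at least $c_w$ blocks. Hence in $T'$ the node $w$ has at least $c_u=c'_w$ blocks, and the node $u$ has at least $c_w=c'_u$ blocks to the right of $B$. So $(T',\bc')$ is admissible and is linked by the same block, and a second application restores $(T,\bc)$. In both pairs the improper blocks at $u$ lie weakly to the left of $B$, so they are all free, while $w$ has no improper block. Thus every node keeps its number of free improper blocks.

In Case 2, regard the labels as moving on a fixed tree. Each node keeps its blocks and its threshold, so $(T',\bc')$ is admissible. The minimum of a block either stays the same or passes from one of $i,i+1$ to the other. Consequently a block changes from proper to improper, or back, only if its node carries one of the labels $i,i+1$ and its minimum is the other. There is at most one such block, and it has this property in $T$ if and only if it has it in $T'$.

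At a node without such a block, the number (\ref{impc}) is unchanged. Suppose that $B$ is such a block. It is reserved in $T$, because the pair is not linked. In both trees, the blocks to the left of $B$ are exactly the blocks at its node which contain a label smaller than $i$. So $B$ keeps its position and is reserved in $T'$. Moreover, in both trees all the free blocks at this node lie to the left of $B$ and are improper, so their number (\ref{impc}) is unchanged too. Whether or not $B$ exists, $(T',\bc')$ is not linked, and a second application restores $(T,\bc)$.

In both cases the total number of blocks is preserved, and hence so is $\eld(T)=n-1-\sum_v\young(v)$. The last assertion is immediate from the construction. \qed

{\em Proof of Theorem \ref{main}.} Pass from $\bc$ to $\bc'$ by interchanges of adjacent entries, and compose the corresponding involutions. If $c_1=c_1'$, then $\sigma_1$ is not needed. \qed

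Let $\be_i$ be the $i$th unit vector. For $\bc=\be_1$, the product $\sigma_{n-1}\cdots\sigma_1$ maps $\cR_{n,k}[\deg(1)>0]$ onto $\cR_{n,k+1}[\deg(n)>0]$. We offer this as the intrinsic construction requested in \cite[Problem 4.1]{CG}. Here is an example with $n=4$ and $k=1$, in which each node is followed by its subtrees and the node with threshold $1$ is underlined:
\[
2(\underline1(3),4)\ \stackrel{\sigma_1}{\longmapsto}\
\underline2(1(4),3)\ \stackrel{\sigma_2}{\longmapsto}\
\underline3(1(4),2)\ \stackrel{\sigma_3}{\longmapsto}\
\underline4(1(3),2).
\]
The first step falls under Case 1 and the other two under Case 2.

We next show that thresholds account for all the ways of weighting one node which do not depend on its label. For an unordered tree, let $\pro(v)=\deg(v)-\imp(v)$. For a function $f(p,d)$ of two nonnegative integers with values in $\mathbb{Q}[y]$, put
\[
S_{n,i}(f)=\sum_{T\in\cR_n}f\bigl(\pro(i),\imp(i)\bigr)\,y^{\imp(T)-\imp(i)}.
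\]
Let $f_c(p,d)=y^{\min\{d,\,p+d-c\}}$ if $p+d\ge c$, and $f_c(p,d)=0$ otherwise.

\begin{prop}\label{opt}
We have $S_{n,1}(f)=\cdots=S_{n,n}(f)$ for every $n$ if and only if $f=\sum_{c\ge0}a_cf_c$ for some $a_c\in\mathbb{Q}[y]$.
\end{prop}

{\em Proof.} Since $S_{n,i}(f_c)=\sum_k|\cR_{n,k}(c\,\be_i)|\,y^k$, the condition is sufficient by Theorem \ref{main}. Conversely, $f_c(p,0)$ is $1$ for $p\ge c$ and $0$ otherwise, so we can choose the $a_c$ such that $g=f-\sum_ca_cf_c$ vanishes for $d=0$. Then $S_{n,1}(g)=0$, and hence $S_{n,i}(g)=0$ for all $n$ and $i$. We show that $g(p,d)=0$ by induction on $p+d$. Take $n=p+d+1$ and $i=d+1$. By the inductive hypothesis, only the star with root $i$ can contribute to $S_{n,i}(g)$, and it contributes $g(p,d)$. \qed

\section{The Enumeration}

In this section the root $1$ has threshold $0$, which we omit from the notation. For $\bc=(c_2,\ldots,c_{n+1})$, define
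\[
Q_{n,k}(\bc)=Q_{n,k}(\bc;x,t)=\sum_{T\in\cO_{n+1,k}(\bc)}x^{\young(1)-1}t^{\eld(T)}.
\]
By Theorem \ref{main}, this is symmetric in $\bc$. Deleting the root and relabeling shows that $Q_{n,k}(\bc;0,0)=|\cR_{n,k}(\bc)|$. Since every tree has a leaf, we have
\begin{equation}
Q_{n,k}(\bc)=0\ \mbox{ if $\bc$ has no zero entry},\qquad Q_{1,k}(0)=\delta_{k,0}. \label{init}
\end{equation}

Let $\bc^{(v)}$ be the vector obtained from $\bc$ by replacing $c_v$ with $\max\{c_v-1,0\}$. For $\bc=\mathbf 0$, the next lemma and its proof are the insertion algorithm of Shor \cite{Shor} and Dumont and Ramamonjisoa \cite{DR}, as extended to plane trees in \cite{GZ}. We have only to follow the thresholds through it.

\begin{lem}\label{ins}
For $n\ge2$ and $\bc=(c_2,\ldots,c_n)$, we have
\begin{align}
Q_{n,k}(\bc,0)={}&\bigl(x+(n+k-1)t\bigr)Q_{n-1,k}(\bc)+\sum_{v=2}^nQ_{n-1,k}(\bc^{(v)})\nonumber\\
&+(n+k-2)\,Q_{n-1,k-1}(\bc). \label{rec}
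\end{align}
\end{lem}

{\em Proof.} We remove the node $n+1$ from a tree in $\cO_{n+1,k}(\bc,0)$. There are four cases.

(a) {\em The node $n+1$ is a leaf and forms a block by itself.} This block is proper and is the last one at its node $v$. Delete it. For $v=1$ we get the term $xQ_{n-1,k}(\bc)$. For $v\ge2$, by (\ref{impc}), we get $Q_{n-1,k}(\bc^{(v)})$.

(b) {\em The node $n+1$ is a leaf in a larger block.} Delete it. It can be put back immediately to the left of any of the $n-1$ non-root nodes, so we get $(n-1)t\,Q_{n-1,k}(\bc)$.

In the remaining cases $n+1$ has blocks $B_1,\ldots,B_p$ with $p\ge1$, all of them free and improper.

(c) {\em The block $B_p$ is a single subtree, with root $b$.} Put $b$ in the place of $n+1$ and give it $B_1,\ldots,B_{p-1}$. Their minima are smaller than $\beta(b)$, so they are improper and precede the old blocks at $b$. They are therefore free, and the new tree lies in $\cO_{n,k-1}(\bc)$. To reverse the step, choose a non-root node $b$ and a number $p-1$ between $0$ and $\imp_\bc(b)$. Put $n+1$ in the place of $b$, and give it the first $p-1$ blocks at $b$, followed by what remains of $T_b$. There are $(n-1)+(k-1)$ choices, so we get $(n+k-2)Q_{n-1,k-1}(\bc)$.

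(d) {\em The block $B_p$ has at least two subtrees.} Let $b$ be the root of the last but one. Remove $T_b$ from $B_p$, put $b$ in the place of $n+1$, and give it $B_1,\ldots,B_{p-1}$ and the rest of $B_p$. As in (c), these blocks are free and improper. The new tree lies in $\cO_{n,k}(\bc)$ and has one elder node fewer. To reverse the step, choose one of the $k$ free improper blocks, say $B$ at the node $b$. Put $n+1$ in the place of $b$, give it the blocks at $b$ up to and including $B$, and insert what remains of $T_b$ before the last subtree of $B$. We get $kt\,Q_{n-1,k}(\bc)$.

The four contributions add up to (\ref{rec}). \qed

The symmetry allows us to move any zero threshold to the last place. Hence {\em the symmetry in $\bc$, together with $(\ref{init})$ and $(\ref{rec})$, determines all the $Q_{n,k}(\bc)$}. To solve the recurrence, put
\[
\phi_c(\xi)=\sum_{m\ge c}\frac{\xi^m}{m!},\qquad
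\psi(\xi)=\sum_{m\ge2}\bigl(1-t+\cdots+(-t)^{m-2}\bigr)\frac{\xi^m}{m!},
\]
and let $\Res$ denote the coefficient of $\xi^{-1}$ in a formal Laurent series.

\begin{thm}\label{closed}
For $n\ge1$, $k\ge0$ and every $\bc$, we have
\begin{equation}
Q_{n,k}(\bc;x,t)=\frac{(n+k-1)!}{k!}\,
\Res\,\frac{e^{x\xi}\,\psi(\xi)^k}{\psi'(\xi)^{n+k}}\prod_{v=2}^{n+1}\phi_{c_v}(\xi). \label{res}
\end{equation}
\end{thm}

{\em Proof.} The right side, say $G_{n,k}(\bc)$, is symmetric in $\bc$. The series under the residue has order $k-n+\sum_vc_v$, and (\ref{init}) follows for $G$.

Now let $n\ge2$, $\bc=(c_2,\ldots,c_n)$, $\Phi=\prod_{v=2}^n\phi_{c_v}$ and $N=n+k-1$. The derivative of $e^{x\xi}\Phi\,\psi^k(\psi')^{-N}$ has residue zero. Expand it by the product rule, using
\[
\phi_c'=\phi_{\max\{c-1,0\}},\qquad \psi''=\phi_0-t\psi',
\]
and multiply by $(N-1)!/k!$. With $G_{n-1,-1}=0$, the result is
\[
(x+Nt)G_{n-1,k}(\bc)+\sum_{v=2}^nG_{n-1,k}(\bc^{(v)})+(N-1)G_{n-1,k-1}(\bc)-G_{n,k}(\bc,0)=0.
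\]
This is (\ref{rec}). \qed

For unordered trees, the formula can be written with nonnegative terms.

\begin{cor}
Let $g_0(\eta)=1$, and for $c\ge1$ let
\[
g_c(\eta)=\frac1{(c-1)!}\int_0^\eta\Bigl(\log\frac1{1-\tau}\Bigr)^{c-1}d\tau .
\]
Then
\[
Q_{n,k}(\bc;x,0)=\frac{(n+k-1)!}{k!}\,[\eta^{n+k-1}]\,
\frac{g_2(\eta)^k}{(1-\eta)^{x+1}}\prod_{v=2}^{n+1}g_{c_v}(\eta).
\]
\end{cor}

{\em Proof.} For $t=0$ we have $\psi=\phi_2$ and $\psi'=\phi_1$. Substitute $\eta=1-e^{-\xi}$ in (\ref{res}). Then $d\xi=d\eta/(1-\eta)$, and differentiation shows that $e^{-\xi}\phi_c(\xi)=g_c(\eta)$. In particular $e^{-\xi}\psi'(\xi)=\eta$, and the formula follows. \qed

The recurrence also leads to a code in which the symmetry is visible. A {\em diagram} of type $(k,\bc)$ consists of $k$ unordered pairs, called {\em arcs}, and of sets $C_v$ with $|C_v|=c_v$, all of them pairwise disjoint subsets of $[n+k-1]$. The remaining points are {\em single}. For a single point $p$, let $\ell(p)$, $o(p)$ and $r(p)$ be the numbers of arcs lying to the left of $p$, passing over $p$, and lying to the right of $p$. Let $m(p)$ be the number of sets $C_v$ having a point to the left of $p$.

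\begin{thm}\label{code}
We have
\[
Q_{n,k}(\bc;x,t)=\sum_D\ \prod_{p}\Bigl(x+\bigl(p-o(p)\bigr)t+\bigl(p-o(p)-\ell(p)-m(p)\bigr)\Bigr),
\]
where $D$ runs over the diagrams of type $(k,\bc)$ and $p$ over the single points of $D$.
\end{thm}

{\em Proof.} The right side is symmetric in $\bc$. It satisfies (\ref{init}), since a diagram exists only if $2k+\sum_vc_v\le n+k-1$. For the type $(k,(\bc,0))$ with $n\ge2$, consider the last point $N=n+k-1$.

If $N$ is single, its factor is $x+Nt+n-1-m(N)$, and $n-1-m(N)$ is the number of $v$ in $\{2,\ldots,n\}$ with $c_v=0$. This gives the first term of (\ref{rec}) and the terms with $c_v=0$. If $N\in C_v$, its deletion gives the term with $\bc^{(v)}$, where $c_v>0$. If $N$ ends an arc, there are $N-1$ choices for the other end. Deleting both ends and renumbering changes none of $p-o(p)$, $\ell(p)$, $m(p)$, so we get the last term of (\ref{rec}). \qed

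This proof is bijective. Decorate each single point with one of the monomials $x$, $t$, $1$ of its factor, counted with multiplicity. Given a tree, move the rightmost zero threshold to the largest node by the involutions, remove that node as in Lemma \ref{ins}, and record the step at the last point. Once the choices in each case are numbered in some fixed way, iteration gives a weight-preserving bijection from trees to decorated diagrams.

\section{The Chapoton Duality}

Let $Q_{n,k}(x,z,t)$ be the coefficient of $y^k$ in (\ref{chap}). It is homogeneous of degree $n-k-1$. Put $s=z+t$ and $N=n+k-1$. A diagram of type $(k,\mathbf 0)$ is a partial matching $M$ of $[N]$ with $k$ arcs and $n-k-1$ single points. By Theorems \ref{gz} and \ref{code},
\begin{equation}
Q_{n,k}(x,z,t)=\sum_M\prod_p\Bigl(x+s\bigl(p-o(p)\bigr)-z\ell(p)\Bigr). \label{match}
\end{equation}
This leads us to the polynomials
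\[
F_{N,k}(x,s;a_1,a_2,a_3)=\sum_M\prod_p\bigl(x+sp+a_1\ell(p)+a_2o(p)+a_3r(p)\bigr).
\]
They count {\em marked matchings}, in which each single point $p$ does one of three things. It stays idle, with weight $x$. Or it points to one of $0,1,\ldots,p-1$, with weight $s$. Or it joins an arc, with weight $a_1$, $a_2$ or $a_3$ according as the arc lies to its left, over it, or to its right.

\begin{lem}\label{sym}
The polynomial $F_{N,k}$ is symmetric in $a_1,a_2,a_3$.
\end{lem}

{\em Proof.} Consider the set formed by the two ends of an arc and the points that have joined it. The ends cut the other points of this set into three runs, possibly empty, whose weights per point are $a_3$, $a_2$, $a_1$ from left to right. Given a permutation of $a_1,a_2,a_3$, choose two new ends within the same set so that the lengths of the runs are permuted accordingly. Do this for every arc, and leave the idle points and the pointers as they are. This is a bijection on marked matchings which permutes the three weights. \qed

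\begin{thm}
The duality $(\ref{dual})$ is realized on marked matchings by a reflection followed by the bijection of Lemma \ref{sym}. More precisely,
\begin{align*}
Q_{n,k}(x+ks,z,t)&=F_{N,k}(x,s;t,0,s),\\
Q_{n,k}(x+ks+ns,-t,-z)&=F_{N,k}(x,s;0,s,t).
\end{align*}
\end{thm}

{\em Proof.} Since $\ell(p)+o(p)+r(p)=k$, the factor of $p$ in (\ref{match}) for the first polynomial is $x+sp+t\ell(p)+sr(p)$. For the second polynomial it is
\[
x+(n+k)s-s\bigl(p-o(p)\bigr)+t\ell(p)=x+s(N+1-p)+t\ell(p)+s\,o(p).
\]
The reflection $p\mapsto N+1-p$ interchanges $\ell$ and $r$, and gives the second formula. The two right sides agree by Lemma \ref{sym}, and replacing $x$ by $x-ks$ yields (\ref{dual}). \qed

The same model explains the factor $n+k-1$ in (\ref{shor}) as the number of points. The marked matchings with no pointer to $0$ are counted by $F_{N,k}$ with $x-s$ in place of $x$. In any other marked matching, let $j$ be the largest point which points to $0$. Redirect to $0$ the pointers to $j$, delete $j$, and renumber. We obtain $j\in[N]$ and an arbitrary marked matching of $[N-1]$. The step is reversible, since the redirected pointers are exactly the pointers to $0$ that start to the right of the deleted point. As $Q_{n,k}(x,z,t)=F_{N,k}(x,s;-z,-s,0)$, this proves for $n\ge2$ that
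\[
Q_{n,k}(x,z,t)-Q_{n,k}(x-z-t,z,t)=(z+t)(n+k-1)\,Q_{n-1,k}(x,z,t).
\]
This identity is known from the work of Guo and Zeng, being a consequence of (\ref{chap}) and (\ref{dual}). Its case $z=1$, $t=0$ is (\ref{shor}).

\section{The Lower Critical Node}

In this section trees are unordered. Let $T\in\cR_n$ with $\deg(n)>0$. Chen and Guo \cite{CG} attach two nodes to $T$. The first is
\[
\alpha=\max\{\beta(b):\ b\mbox{ is a child of }n\}.
\]
The second is the {\em lower critical node} $\lambda$. It is the first node $u\ne n$ on the path from $n$ to $\beta(n)$ that is smaller than every node of $T_n-T_u$. A condition on $\alpha$ or $\lambda$ is understood to include $\deg(n)>0$.

\begin{thm}\label{alpha}
For $1\le i\le n$, the product $\sigma_{n-1}\cdots\sigma_i$ gives a bijection
\[
\cR_{n,k}[\pro(i)>0]\longleftrightarrow\cR_{n,k+1}[\alpha\ge i].
\]
\end{thm}

{\em Proof.} For $j\ge i$, call an admissible pair $(T,\be_j)$ {\em high} if some subtree of $j$ has only labels that are at least $i$. For $i\le j<n$, the pair $(T,\be_j)$ is high if and only if its image under $\sigma_j$ is high. Indeed, in Case 1 the node with threshold $1$ has a subtree with labels greater than $j+1$, both before and after. In Case 2 the threshold stays at the same node of the underlying tree, and the two interchanged labels are at least $i$.

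A pair $(T,\be_i)$ is high exactly when $\pro(i)>0$, and its reserved block is then proper. A pair $(T,\be_n)$ is high exactly when $\alpha\ge i$, and its reserved block is improper. The theorem now follows from Lemma \ref{inv}. \qed

\begin{lem}\label{equi}
For all $n,k,j$, we have $|\cR_{n,k}[\lambda=j]|=|\cR_{n,k}[\alpha=j]|$.
\end{lem}

{\em Proof.} Both $\lambda$ and $\alpha$ depend only on $T_n$. If $T_n$ is replaced by another tree with root $n$ on the same labels, no edge outside $T_n$ changes its status. It therefore suffices to treat trees $S$ with root $n$ on $V\cup\{n\}$, for a fixed nonempty set $V\subseteq[n-1]$. Let $L_V(j)$ and $A_V(j)$ be the sums of $y^{\imp(S)}$ over such trees with $\lambda=j$ and $\alpha=j$, respectively.

Give a forest of rooted trees the weight $y^a$, where $a$ is the number of its improper edges plus the number of its trees. Let $H_W(j)$ be the total weight of the forests on $W$ in which every tree has minimum smaller than $j$. We claim that
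\begin{equation}
L_V(j)=\sum_UL_U(j)H_{V\setminus U}(j),\qquad
A_V(j)=\sum_UA_U(j)H_{V\setminus U}(j), \label{dec}
\end{equation}
where $U$ runs over the subsets of $V$ with minimum $j$.

If $\lambda(S)=j$, then every node outside $S_j$ is greater than $j$. Cutting off the subtrees of $j$ whose minima are smaller than $j$ leaves a tree $S'$ with minimum $j$. For each node $u$ on the path from $n$ to $j$ we have $S-S_u=S'-S'_u$, so $\lambda(S')=j$. The edges of this path are improper in both trees, the cut edges are improper, and the other edges keep their status. Conversely, let $S'$ have minimum $j$ and $\lambda(S')=j$, and attach to $j$ any forest counted by $H_{V\setminus U}(j)$. The path from $n$ to the minimum passes through $j$, and $\lambda=j$ for the same reason. This proves the first formula.

If $\alpha(S)=j$, cut off all the subtrees of $n$ except the one containing $j$. Their minima are smaller than $j$, and the remaining tree has minimum $j$ and $\alpha=j$. Conversely, in a tree with minimum $j$ and $\alpha=j$ the root $n$ has only one child, and any forest counted by $H_{V\setminus U}(j)$ may be attached to $n$. This proves the second formula.

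We now use induction on $|V|$. If $j>\min V$, every $U$ in (\ref{dec}) is a proper subset of $V$, so $L_V(j)=A_V(j)$. The remaining case $j=\min V$ follows because $\sum_jL_V(j)=\sum_jA_V(j)$. \qed

We can now prove \cite[Conjecture 4.2]{CG}.

\begin{thm}
For $n\ge3$ and $1\le i\le n-2$, we have
\[
|\cR_{n,k}[\lambda=i]|=(n-2)\,|\cR_{n-1,k}[\lambda=i]|+(n+k-3)\,|\cR_{n-1,k-1}[\lambda=i]|.
\]
\end{thm}

{\em Proof.} Let $b_{n,k}(j)=|\cR_{n,k}[\pro(j)=0]|$, which is zero for $k<0$. By Theorem \ref{alpha} and Lemma \ref{equi},
\begin{equation}
|\cR_{n,k}[\lambda=i]|=b_{n,k-1}(i+1)-b_{n,k-1}(i),\qquad 1\le i\le n-1. \label{diff}
\end{equation}
For $\bc=\mathbf 0$ and $x=t=0$, the proof of Lemma \ref{ins} builds $\cR_n$ from $\cR_{n-1}$ by the insertions (a) and (c). Insertion (a) gives one of the $n-1$ old nodes a new proper child. Insertion (c) does not change $\pro(v)$ for any old node $v$. Hence, for $j\le n-1$,
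\[
b_{n,k-1}(j)=(n-2)\,b_{n-1,k-1}(j)+(n+k-3)\,b_{n-1,k-2}(j).
\]
Subtract the case $j=i$ from the case $j=i+1$, and apply (\ref{diff}) for $n$ and for $n-1$. \qed

\section{Open Problems}

The involutions $\sigma_i$ do not satisfy the braid relations. For $n=3$ and $\bc=\mathbf 0$, the map $\sigma_1$ interchanges the two increasing unordered trees, while $\sigma_2$ fixes both. So the bijection of Theorem \ref{main} depends on the chosen sequence of interchanges. Renaming the sets $C_v$ in a decorated diagram does define an action of the symmetric group, but on trees this action is described only through the code.

\begin{problem}
Find local involutions which have the properties in Lemma \ref{inv} and satisfy the Coxeter relations of the symmetric group.
\end{problem}

Our proof of Lemma \ref{equi} is inductive, and we have considered the lower critical node only for unordered trees.

\begin{problem}
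Extend the lower critical node to plane trees, and find a direct bijection which carries it to the minimum of the last block at $n$ and preserves the numbers of improper edges and elder nodes.
\end{problem}

\end{document}
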